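\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sI{{\mathcal I}}
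\newcommand\sL{{\mathcal L}}
\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sU{{\mathcal U}}
\newcommand\sV{{\mathcal V}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\begin{document}

\title{The Hilbert Scheme of Space Curves of diameter at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-0.5in}
\begin{abstract}
\noindent Let $C$ be a space curve of degree $d$ and arithmetic genus $g$ whose
Rao module $M$ is concentrated in at most two consecutive degrees. We determine
the equations of the Hilbert scheme $\HH(d,g)$ at $(C)$ up to smooth factors,
and we deduce a numerical condition which is necessary and sufficient for $C$
to be obstructed. This extends Kleppe's theorem from diameter one to diameter
two. We also answer a question of Kleppe: a component of $\HH(d,g)$ whose
generic curve has diameter at most two is generically smooth. The same holds in
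any diameter if the generic curve is Buchsbaum, or if $\mm^2M=0$ and
${_0\!\Ext_R^2}(M,M)=0$, and neither of the last two assumptions suffices
alone. In diameter one the Hilbert scheme is reduced at every point, while in
diameter two it may have embedded components.

\noindent {\bf AMS Subject Classification.} 14C05, 14H50, 14B10, 13D02, 13D10,
16G20.

\noindent {\bf Keywords}. Hilbert scheme, space curve, Rao module, Buchsbaum
curve, obstructedness, Kronecker module, variety of complexes, non-reduced
component.
\end{abstract}

\section{Introduction and Main Results}

The local rings of Grothendieck's Hilbert scheme $\HH(d,g)$ of curves in
$\pp^3$ are understood for few classes of curves. One measure of the difficulty
is the diameter of the Rao module $M=\HH^1_*(\sI_C)$, i.e.\ the number of
degrees from its first to its last non-zero component. If $M=0$, then $C$ is
unobstructed by Ellingsrud \cite{El}. On the other hand, the curves of
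Mumford's non-reduced component \cite{Mu} have diameter only three.
Martin-Deschamps and Perrin \cite{MDP} studied the case $M\cong k$, Walter
\cite{W} computed local rings at obstructed curves of diameter one satisfying
${_0\!\Hom_R}(I,M)=0$, and Fl{\o}ystad \cite{F} developed methods for computing
cup products. Kleppe then characterized obstructedness in diameter one by the
graded Betti numbers of the homogeneous ideal $I$. If $M\ne0$ is concentrated
in degree $c$, then by \cite[Thm.~3.4]{K1}, $C$ is obstructed exactly when one
of the products
\begin{equation}\label{three}
\beta_{1,c}\,\beta_{2,c}\ ,\qquad \beta_{1,c}\,\beta_{2,c+4}\ ,\qquad
\beta_{1,c+4}\,\beta_{2,c+4}
\end{equation}
is non-zero. He deduced that components with a generic curve of diameter one
are generically smooth, and in \cite{K2} he determined the components through
any curve of diameter one. In diameter two, \cite{K1} gives necessary
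conditions and sufficient conditions for obstructedness which do not coincide,
and generic smoothness is left as a question (after Cor.~4.4 there).

In this paper we settle both problems in diameter two. Let
$R=k[X_0,\dots,X_3]$ and $\mm=(X_0,\dots,X_3)$. A \emph{Kronecker module} is a
finite graded $R$-module $N=N_0\oplus N_1$, i.e.\ a linear map
$R_1\otimes N_0\to N_1$. These modules form a hereditary abelian category. Its
indecomposable projectives are $R/\mm^2$ and $k(-1)$, and its indecomposable
injectives are $k$ and $(R/\mm^2)^\vee(-1)$. For a graded free module $L$, let
$L_{(j)}$ be the submodule generated by the elements of degree $\le j$, and put
\begin{equation}\label{bars}
\ov L=L/(L_{(-1)}+L_{\ge2})\ ,\qquad \un L=\HH^4_\mm(L_{(5)})_{\ge0}\ .
\end{equation}
Then $\ov L$ is a projective Kronecker module which records the generators of
$L$ of degrees $0$ and $1$, and $\un L$ is an injective one which records those
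of degrees $4$ and $5$.

Suppose $\diam M\le2$. We twist $I$, $M$ and $E=\HH^1_*(\sO_C)$ by a common
integer so that $M=M_0\oplus M_1$. Let $F=(F_3\to F_2\to F_1)$ be the minimal
free resolution of $I$. Let $P$ and $A$ be the kernel and the cokernel of
$\ov F_2\to\ov F_1$. The complex $\un F_3\to\un F_2\to\un F_1$ has cohomology
$M$ on the left. Let $B$ and $J$ be its cohomology in the middle and on the
right. Note that $P$ is projective and $J$ is injective.

For a bounded complex $X$ of Kronecker modules, let $Y(X)$ be the affine scheme
of all complexes of Kronecker modules on the same underlying graded vector
spaces, with base point $X$. Thus both the module structures and the
differentials vary. We call two pointed schemes \emph{equivalent} if their
completed local rings become isomorphic after adjoining power series variables
to each.

\begin{theorem}\label{local}
Let $C$ be a curve in $\pp^3$ with $\diam M\le2$. Then $\HH(d,g)$ at $(C)$ is
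equivalent to $Y(X_C)$, where
\[
X_C=(P\xrightarrow{\ 0\ }A\xrightarrow{\ 0\ }M\xrightarrow{\ 0\ }B
\xrightarrow{\ 0\ }J)\ .
\]
Conversely, any five Kronecker modules $P,A,M,B,J$ with $P$ projective and $J$
injective come from a smooth connected curve.
\end{theorem}

Smoothness of $Y(X_C)$ can be decided numerically. The dimension vector of $N$
is $(\dim N_0,\dim N_1)$, and the Euler form is
\[
\langle x,y\rangle=x_0y_0+x_1y_1-4x_0y_1\ .
\]
If $\langle x,x\rangle<0$, we say that $x$ is its own only \emph{constituent}.
Any other $x\in\mathbb N^2$ is in a unique way a sum of copies of two
consecutive members of one of the sequences
\[
(0,1),(1,4),(4,15),(15,56),\dots\qquad\text{and}\qquad
(1,0),(4,1),(15,4),(56,15),\dots
\]
(both satisfy $w_{n+1}=4w_n-w_{n-1}$), and these summands are the constituents
of $x$. Put $h(x,y)=\sum\max\{0,\langle x',y'\rangle\}$, where $x'$ and $y'$
run through the constituents of $x$ and $y$, with multiplicities. Our main
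result is

\begin{theorem}\label{main}
Let $C$ be a curve in $\pp^3$ with $\diam M\le2$, and let
$\mathbf p,\mathbf a,\mathbf m,\mathbf b,\mathbf j$ be the dimension vectors of
$P,A,M,B,J$. Then $C$ is obstructed if and only if at least one of the
following holds:
\begin{itemize}
\item[(a)] ${_0\!\hom_R}(I,M)>h(\mathbf a,\mathbf m)$,
\item[(b)] ${_0\!\hom_R}(M,E)>h(\mathbf m,\mathbf b)$,
\item[(c)] three consecutive members of
$(\mathbf p,\mathbf a,\mathbf m,\mathbf b,\mathbf j)$ have constituents $x$,
$y$, $z$ respectively such that $\langle x,y\rangle$, $\langle y,z\rangle$ and
$\langle x,z\rangle$ are all positive.
\end{itemize}
\end{theorem}

If none of them holds, Kleppe's computation of the cohomology of the normal
sheaf \cite[Rem.~2.7]{K1} gives
$\dim_{(C)}\HH(d,g)=4d+{_0\!\hom_R}(I,E)+{_{-4}\!\hom_R}(I,M)+
{_{-4}\!\hom_R}(M,E)$. For Buchsbaum curves the criterion has the same shape as
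\eqref{three}. We state it for the untwisted ideal.

\begin{corollary}\label{buchs}
Let $C$ be a Buchsbaum curve of diameter two with $M=M_{c-1}\oplus M_c$. Put
$b_{c+3}=\beta_{2,c+3}-4\dim M_c$, and $b_j=\beta_{2,j}$ for $j=c-1,c,c+4$.
Then $C$ is obstructed if and only if
\[
\beta_{1,i}\cdot b_j\ne0\quad\text{for some $i\le j$ in $\{c-1,c,c+3,c+4\}$
with $(i,j)\ne(c,c+3)$.}
\]
\end{corollary}

Of these nine products, the six with $j=i$ or $j=i+4$ were known to force
obstructedness \cite[Cor.~3.3]{K1}. In diameter one we obtain the local ring
itself. The next theorem extends Walter's computation, and it confirms the
equations which Kleppe predicted in \cite[Ex.~3.12]{K1}.

\begin{theorem}\label{diam1}
Let $M$ be $r$-dimensional and concentrated in degree $c$, and let $Z$ be the
scheme of all complexes of vector spaces
\[
k^{\beta_{2,c}}\to k^{\beta_{1,c}}\to k^r\to k^{\beta_{2,c+4}}\to
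k^{\beta_{1,c+4}}\ .
\]
Then $\widehat\sO_{\HH(d,g),(C)}$ is a power series ring over
$\widehat\sO_{Z,0}$. In particular $\HH(d,g)$ is reduced at $(C)$, and its
formal branches there are normal and Cohen--Macaulay.
\end{theorem}

In Section 4 we answer Kleppe's question, in a form which puts no bound on the
diameter.

\begin{theorem}\label{generic}
Let $C$ be a curve in $\pp^3$ satisfying one of the conditions
\begin{itemize}
\item[(i)] $\mm^2M=0$ and ${_0\!\Ext^2_R}(M,M)=0$ \ (e.g.\ $\diam M\le2$),
\item[(ii)] $\mm M=0$.
\end{itemize}
Then $\HH(d,g)$ and $\HH(d,g)_{\rm red}$ have the same tangent space at $(C)$.
Hence $C$ is obstructed if and only if $\HH(d,g)_{\rm red}$ is singular at
$(C)$, and a component of $\HH(d,g)$ whose generic curve satisfies (i) or (ii)
is generically smooth.
\end{theorem}

Three improvements suggest themselves. One might hope for reducedness at every
curve of diameter two, for generic smoothness whenever
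${_0\!\Ext^2_R}(M,M)=0$ (the main assumption of \cite{K1}), and for generic
smoothness whenever $\mm^2M=0$. All three fail, even for smooth curves.

\begin{theorem}\label{sharp}
Each of the following occurs for some $(d,g)$, the Rao modules being given up
to twist.
\begin{itemize}
\item[(a)] $\HH(d,g)$ has an embedded component through a smooth connected
curve with $M\cong k\oplus k(-1)$.
\item[(b)] $\HH(d,g)$ has a generically non-reduced component whose generic
curve is smooth and connected with $M\cong R/\mm^3$. Here $\diam M=3$ and
${_0\!\Ext^i_R}(M,M)=0$ for all $i>0$.
\item[(c)] $\HH(d,g)$ has a generically non-reduced component whose generic
curve is smooth and connected, with $M$ of Hilbert function $(1,1,0,1)$. Here
$\mm^2M=0$.
\end{itemize}
\end{theorem}

Thus the generic Rao module of a generically non-reduced component has diameter
at least $3$ and length at least $3$, and both bounds are attained.

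The idea of generizing a curve by altering the matrices of a resolution is
taken from \cite{MDP} and \cite{K1}. The main new step is to replace the
resolution of $I$ by a complex which induces all deformations of $C$, and whose
obstructions involve the generators of only two degrees
(Proposition~\ref{window}).

\subsection{Notations and terminology}
The field $k$ is algebraically closed of characteristic zero. Curves are
locally Cohen--Macaulay of pure dimension one. A curve is \emph{obstructed} if
$\HH(d,g)$ is singular at $(C)$, and \emph{Buchsbaum} if $\mm M=0$. We write
$F_j=\oplus_iR(-i)^{\beta_{j,i}}$. A left subscript denotes a homogeneous
component, $\hom$ is the dimension of $\Hom$, $(-)^\vee$ is the graded $k$-dual
and $(-)^*$ is the $R$-dual. Maps of graded modules have degree zero.

A \emph{free complex} is a bounded complex of finite graded free $R$-modules.
We say \emph{position} for the cohomological index and keep \emph{degree} for
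the grading. So $F$ occupies the positions $-2,-1,0$. A free complex $K$ is
\emph{minimal} if its differential has entries in $\mm$. It \emph{represents} a
sheaf $\sF$ if $\widetilde K$ has cohomology $\sF$ in position $0$ and no
other. We put ${_v\!\Ext^i_R}(K,L)=\HH^i(\Hom_R(K,L))_v$. Finally $\Com(K)$ is
the affine scheme of all differentials $\partial$ on the terms of $K$, defined
by the equations $\partial^2=0$, with base point $K$.

\section{Preliminaries. Local equations of the Hilbert scheme}

In this section we prove Theorems~\ref{local} and \ref{diam1}. We first recall
some standard deformation theory. The tangent space of $\Com(K)$ is the space
of $1$-cocycles of $\Hom_R(K,K)_0$. The obstruction to lifting a differential
over a small extension is the class in ${_0\!\Ext^2_R}(K,K)$ of the square of
an arbitrary lifting.

Suppose $K$ represents a twist $\sF$ of $\sI_C$. Deforming $\sF$ is the same as
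deforming $C\subseteq\pp^3$ (cf.\ \cite[Lem.~4.8]{K1} and its proof). Hence
taking cohomology sheaves defines a morphism from a neighbourhood of $K$ in
$\Com(K)$ to $\HH(d,g)$. On tangent vectors and on obstructions it is given by
the natural maps ${_0\!\Ext^i_R}(K,K)\to\Ext^i(\sF,\sF)$, $i=1,2$
(cf.\ \cite{FIM}). A morphism which is surjective on tangent spaces and
injective on obstruction spaces is smooth (see e.g.\ \cite{FM}).

Part (a) of the next lemma adapts to complexes the comparison argument of
\cite[Sect.~2]{K1}.

\begin{lemma}\label{compare}
Let $K$ be a free complex.
\begin{itemize}
\item[(a)] If $K$ represents a twist $\sF$ of $\sI_C$ and
${_{-4}\!\Ext^2_R}(K,K)=0$, then $\Com(K)\to\HH(d,g)$ is smooth at $K$. If also
${_{-4}\!\Ext^3_R}(K,K)=0$, the kernel of its tangent map is the space of
coboundaries.
\item[(b)] Let $p\le q$, and put $K'=K_{(p-1)}$, $W=K_{(q)}/K'$ and
$K''=K/K_{(q)}$. If ${_0\!\Ext^2_R}(K,K')$ and ${_0\!\Ext^2_R}(K'',K/K')$
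vanish, then the natural morphism $\Com(K)\to\Com(W)$ is smooth at $K$.
\item[(c)] Up to equivalence, $\Com(K)$ depends only on the homotopy type of
$K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let ${_0\!\Ext^i_\mm}(K,K)$ be the degree zero part of the $i$-th local
hypercohomology of $\Hom_R(K,K)$. This free complex is self-dual, so local
duality gives ${_0\!\Ext^i_\mm}(K,K)\cong{_{-4}\!\Ext^{4-i}_R}(K,K)^\vee$. Both
claims follow from the exact sequence
\[
{_0\!\Ext^i_\mm}(K,K)\to{_0\!\Ext^i_R}(K,K)\to\Ext^i(\sF,\sF)\to
{_0\!\Ext^{i+1}_\mm}(K,K)\ .
\]

(b) Maps of degree zero preserve every $K_{(j)}$. The kernel $\mathfrak n$ of
the resulting surjection $\Hom_R(K,K)_0\to\Hom_R(W,W)_0$ is an extension of
$\Hom_R(K'',K/K')_0$ by $\Hom_R(K,K')_0$. Hence $\HH^2(\mathfrak n)=0$.
Consider a deformation of $K$, and a lifting of the induced deformation of $W$
over a small extension with kernel $k\epsilon$. Choose a map $\partial$
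compatible with both. Then $\partial^2=\epsilon o$ for a $2$-cocycle $o$ of
$\mathfrak n$. It is the coboundary of some $\eta\in\mathfrak n^1$, and
$\partial-\epsilon\eta$ is a differential with the same compatibilities.

(c) A free complex is the direct sum of a minimal complex, determined by the
homotopy type, and a contractible one. So it suffices to compare $K$ with
$K\oplus L$ for $L$ contractible. Let $G$ be the product of the automorphism
groups of the terms of $K\oplus L$. The morphism
$G\times\Com(K)\to\Com(K\oplus L)$,
$(g,\partial)\mapsto g(\partial\oplus\partial_L)g^{-1}$, is surjective on
tangent spaces and bijective on obstruction spaces, hence smooth.
\end{proof}

All our examples come from the following Bertini argument (compare \cite{C1}).
Its point is that the given complex need not be general.

\begin{lemma}\label{realize}
Let $W$ be a free complex in the positions $-2,\dots,1$. Suppose that
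$\widetilde W^{-2}\to\widetilde W^{-1}$ is injective on every fibre and that
$\widetilde W^0\to\widetilde W^1$ is surjective. For $m\gg0$ one can add
summands $K''=R(-m)^a$ in position $-1$ and $K'=R(m)^b$ in position $0$ to get
a free complex $K$ with $K_{(m-1)}/K'=W$ which represents $\sI_C(\nu)$, for
some $\nu$ and some smooth connected curve $C$. There is an exact sequence
\begin{equation}\label{rao}
0\to\HH^1(W)\to\HH^1_*(\sI_C(\nu))\to
\ker\big(\HH^4_\mm(W^{-2})\to\HH^4_\mm(W^{-1})\big)\to0\ .
\end{equation}
If ${_{-4}\!\Ext^2_R}(W,W)=0$, then $\Com(K)\to\HH(d,g)$ and
$\Com(K)\to\Com(W)$ are smooth at $K$.
\end{lemma}

\begin{proof}
The sheaves $\sE=\coker(\widetilde W^{-2}\to\widetilde W^{-1})$ and
$\sG=\ker(\widetilde W^0\to\widetilde W^1)$ are vector bundles, and $W$ gives a
map $\partial:\sE\to\sG$. For $m\gg0$ we can choose $a,b>0$ with
$\rank\sG+b=\rank\sE+a+1$, a subbundle inclusion $\iota:\sE\to\sO(m)^b$, and a
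surjection $\pi:\sO(-m)^a\to\sG$. Consider the family of maps
\[
\begin{pmatrix}\partial&\pi\\ \iota&z\end{pmatrix}:\
\sE\oplus\sO(-m)^a\to\sG\oplus\sO(m)^b\ ,\qquad
z\in\Hom(\sO(-m)^a,\sO(m)^b)\ .
\]
At any point of $\pp^3$ the kernel $\kappa$ of such a map injects into the
fibre of $\sO(-m)^a$, and the fibre of $\sO(m)^b$ surjects onto its cokernel
$\chi$. So the variations of $z$ surject onto $\Hom(\kappa,\chi)$, the normal
space to the stratum of matrices of the given rank. The family is therefore
transverse to the rank strata, whose codimensions are $0,2,6,\dots$. By generic
smoothness, a general member degenerates along a smooth curve $C$, possibly
empty. By Hilbert--Burch its cokernel is $\sI_C(\nu)$ for some $\nu$.

Since $\HH^1_*(\sE)=\HH^2_*(\sG)=0$, we get \eqref{rao}. For $m\gg0$ the
summand $\sO(-m)^a$ gives $\HH^2(\sI_C(\nu+m-4))\ne0$, so $C$ is not empty. The
summand $\sO(m)^b$ gives sections of $\sI_C(\nu-m)$, so $\nu\ge m$. The outer
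terms of \eqref{rao} have finite length and do not depend on $m$. Hence
$\HH^1(\sI_C)=0$, and $C$ is connected.

Finally let $v\in\{0,-4\}$ and $L,L'\in\{K',W,K''\}$. For $m\gg0$ we have
${_v\!\Ext^2_R}(L,L')=0$ unless $L=L'=W$. If neither is $W$, this is clear from
the positions, and for $(K',W)$ and $(W,K'')$ it is clear from the degrees. For
$(W,K')$ and $(K'',W)$ it holds because $\HH^2(W^*)$ and $\HH^1(W)$ have finite
length. The last claim now follows from Lemma~\ref{compare}(a),(b).
\end{proof}

To treat diameters one and two together, suppose that after twisting $M$ is
concentrated in the degrees $0,\dots,n$, where $n=0$ or $1$. Put
\[
\ov L=L/(L_{(-1)}+L_{>n})\ ,\qquad\un L=\HH^4_\mm(L_{(n+4)})_{\ge0}\ .
\]
For $n=1$ this is \eqref{bars}. Since $\coker(F_2^*\to F_3^*)=M^\vee(4)$, the
generators of $F_3$ have degrees in $[4,n+4]$. Hence $\ov F_3=0$ and
$\ker(\un F_3\to\un F_2)=\HH^2_\mm(I)=M$. We define $P,A,B,J$ as in the
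introduction.

\begin{proposition}\label{window}
There is a minimal free complex $K$ representing $\widetilde I$ with the
following properties, where $W=K_{(n+4)}/K_{(3)}$.
\begin{itemize}
\item[(a)] ${_{-4}\!\Ext^i_R}(K,K)=0$ for $i\ge2$, and the morphisms
$\Com(K)\to\HH(d,g)$ and $\Com(K)\to\Com(W)$ are smooth at $K$.
\item[(b)] The cohomology of $\un W$ is $P,A,M,B,J$ in the positions
$-4,\dots,0$, and zero elsewhere.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K$ be a minimal free resolution of the complex $F'=\ker(F\to\ov F)$. It
lies in positions $\le0$, it represents $\widetilde I$, and there is an exact
triangle $K\to F\to\ov F$. We make three observations.

First, each term of $F'$ is the direct sum of a free module generated in
negative degrees and a module which vanishes in degrees $\le n$. So the modules
$\Tor^R_i(-,k)$ of these terms vanish in the degrees $0,\dots,n$. It follows
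that $K$ has no generators of these degrees.

Second, by the Koszul complex the modules $\Tor^R_i(\ov F_j,k)$ vanish in
degrees $>n+4$. As $K$ and $F$ are minimal, $K\otimes_Rk\to F\otimes_Rk$ is an
isomorphism in these degrees. Hence $K''=K/K_{(n+4)}$ maps isomorphically to
$F/F_{(n+4)}$. In particular $K''$ lies in the positions $-1$ and $0$, and we
get an exact triangle
\begin{equation}\label{triangle}
K_{(n+4)}\to F_{(n+4)}\to\ov F\ .
\end{equation}

Third, the exact sequences
$\HH^{i-1}(\ov F)\to\HH^i_\mm(K)\to\HH^i_\mm(I)$ show that $\HH^i_\mm(K)$ is
concentrated in the degrees $0,\dots,n$ for all $i\le2$. By local duality,
\[
{_0\!\Ext^i_R}(K,R(-e))\cong\big(\HH^{4-i}_\mm(K)_{e-4}\big)^\vee=0
\qquad\text{for }i\ge2\text{ and }e\notin[4,n+4]\ .
\]
Consequently ${_0\!\Ext^i_R}(K,L)=0$ for $i\ge2$ whenever $L$ is a free complex
in positions $\le0$ without generators of degree in $[4,n+4]$.

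This applies to $L=K_{(3)}$, and by the first observation to $L=K(-4)$.
Moreover the complex $\Hom_R(K'',K/K_{(3)})$ is zero in position $2$, by the
second observation. So (a) follows from Lemma~\ref{compare}.

For (b), apply local cohomology to \eqref{triangle} and keep the degrees
$\ge0$. Since $\HH^4_\mm(K_{(3)})_{\ge0}=0$, we get an exact triangle
$\un W[-4]\to\un F[-4]\to\ov F$. The cohomology of $\ov F$ is $P,A$ in the
positions $-1,0$, and that of $\un F[-4]$ is $M,B,J$ in the positions $2,3,4$.
The long exact sequence gives (b).
\end{proof}

A Kronecker module is \emph{rigid} if its orbit in the space of module
structures is open. Projective and injective modules are rigid.

\begin{lemma}\label{kron}
Let $X$ be a bounded complex of Kronecker modules.
\begin{itemize}
\item[(a)] Up to equivalence, $Y(X)$ depends only on the modules $\HH^i(X)$.
\item[(b)] Choose some rigid terms of $X$. Then $Y(X)$ is equivalent to its
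subscheme on which the module structures of these terms are kept fixed.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $S=\Sym(R_1^\vee)$, a ring isomorphic to $R$. The module structures
define a map of complexes $X_0\otimes S(-1)\to X_1\otimes S$. Its cone
$\Phi(X)$ is a free complex over $S$. A differential on the terms of $\Phi(X)$
amounts to differentials on $X_0$ and $X_1$ together with a map of complexes
$X_0\to X_1\otimes R_1^\vee$. Thus $Y(X)=\Com(\Phi(X))$. The functor $\Phi$
takes quasi-isomorphisms to quasi-isomorphisms of free complexes, which are
homotopy equivalences. In a hereditary category a bounded complex is linked by
quasi-isomorphisms to its cohomology. We conclude by Lemma~\ref{compare}(c).

(b) Let $G$ be the group of changes of basis in the chosen terms, and $Y'$ the
subscheme in question. The orbit map from $G$ to the space of module structures
on these terms is smooth. Its base change to $Y(X)$ is the action map
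$G\times Y'\to Y(X)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{local})]
By Proposition~\ref{window} with $n=1$, the scheme $\HH(d,g)$ at $(C)$ is
equivalent to $\Com(W)$. The functor $L\mapsto\un L$ is an equivalence from the
free modules with generators in degrees $4$ and $5$ to the injective Kronecker
modules. So $\Com(W)$ is the subscheme of $Y(\un W)$ on which all module
structures are fixed. By Lemma~\ref{kron} it is equivalent to $Y(X_C)$.

Conversely, let $P,A,M,B,J$ be given. Add $P$, with the zero map, to the source
of a minimal projective resolution of $A$. This gives a minimal free complex
$W_1$ in the positions $-1,0$, with generators in degrees $0,1$, such that
$\ov W_1$ has cohomology $P,A$. Dually there is a minimal free complex $W_2$ in
the positions $-1,0$, with generators in degrees $4,5$, such that $\un W_2$ has
cohomology $B,J$.

Let $L_\bullet$ be the minimal free resolution of $M$. The generators of $L_i$
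have degrees $i$ and $i+1$. Hence $\ov L_3=\ov L_4=0$ and $\un L_2=0$, and
applying $\HH^4_\mm$ to $L_\bullet$ gives an exact sequence
\begin{equation}\label{injres}
0\to M\to\un L_4\to\un L_3\to0\ .
\end{equation}
Let $W_3=(L_4\to L_3)$, in the positions $-2,-1$, and apply
Lemma~\ref{realize} to $W_1\oplus W_2\oplus W_3$. The resulting complex is
minimal and lies in the positions $-2,-1,0$. As $\HH^1_*(\sE)=0$, it is the
minimal resolution of the twisted ideal of a smooth connected curve. This curve
has the prescribed five modules.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{diam1})]
Twist by $c$ and use Proposition~\ref{window} with $n=0$. By minimality the
complexes $\ov F$, $\un F$ and $W$ have zero differentials. So $P,A,M,B,J$ have
the five dimensions in the theorem, and $\Com(W)=Z$.

Write
$\widehat\sO_{\Com(K),K}=\widehat\sO_{\HH(d,g),(C)}[[x_1,\dots,x_s]]$. By
Lemma~\ref{compare}(a), the differentials of the $x_i$ are linearly independent
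on the space of coboundaries. Coboundaries map to zero in the tangent space of
$Z$, because $W$ has zero differential. Hence the $x_i$ are part of a system of
variables of $\widehat\sO_{\Com(K),K}$ as a power series ring over
$\widehat\sO_{Z,0}$. Dividing by the $x_i$ gives the first claim. The second
follows from the theorem of De Concini and Strickland \cite{DS} that $Z$ is
reduced with normal Cohen--Macaulay irreducible components.
\end{proof}

\section{Necessary and sufficient conditions for obstructedness}

In this section we decide when $Y(X_C)$ is smooth. We use the following known
facts on Kronecker modules.

\begin{itemize}
\item[(K1)] An indecomposable module is preprojective, regular or preinjective,
and there are no non-zero maps from a later class in this list to an earlier
one. The Auslander--Reiten translation $\tau$ is fully faithful on the
non-projective indecomposables, and some power of it takes a given
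preprojective indecomposable to a projective one \cite[Ch.~VIII]{ARS}.
\item[(K2)] The dimension vectors of the indecomposable summands of a general
module of dimension vector $x$ are the constituents of $x$. The two sequences
of the introduction correspond to the preprojective and the preinjective
indecomposables, which are rigid. If $\langle x,x\rangle<0$, the general module
is regular (\cite{Kac}, see also \cite{S} and \cite[Sect.~3]{CHK}).
\item[(K3)] If $N$ and $N'$ are general of dimension vectors $x$ and $y$, and
one of them is semistable, then $\hom(N,N')=\max\{0,\langle x,y\rangle\}$. This
is a theorem of Coskun, Huizenga and Kopper \cite[Sect.~3]{CHK}, refining
\cite{S}. The general module whose dimension vector is a constituent is
semistable.
\end{itemize}

By (K2) and (K3), $h(x,y)$ is the general value of $\hom(N,N')$ for arbitrary
dimension vectors $x$ and $y$. It remains to understand compositions.

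\begin{lemma}\label{compose}
Let $x,y,z$ be constituents, and let $(N,N',N'')$ be a general triple of
modules with these dimension vectors. Some composition $N\to N'\to N''$ is
non-zero if and only if $\langle x,y\rangle$, $\langle y,z\rangle$ and
$\langle x,z\rangle$ are all positive.
\end{lemma}

\begin{proof}
By (K3) the three numbers are positive exactly when the three $\Hom$-spaces are
non-zero, which is clearly necessary. Suppose that they are non-zero.

Assume first that $N$ is preprojective. If $N$ is not projective, neither are
$N'$ and $N''$, because submodules of projectives are projective. Applying
$\tau$ repeatedly, we reduce to three indecomposable modules with non-zero
$\Hom$-spaces and with $N$ projective. If $N=R/\mm^2$, then $N'_0\ne0$. Being
indecomposable, $N'$ is generated by $N'_0$, i.e.\ by the images of $N$, and we
are done. If $N=k(-1)$, the images of $N$ span $N'_1$. Moreover $N''_1\ne0$, so
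the indecomposable module $N''$ has no socle in degree $0$. Hence a non-zero
map $N'\to N''$ is non-zero on $N'_1$, and we are done again. The case of a
preinjective $N''$ is dual.

By (K1) we may now assume that all three modules are regular. Suppose that all
compositions vanish. Let $\varphi:N\to N'$ be a general homomorphism, and $w$
the dimension vector of its image. The image is not projective, so $w_0>0$. Put
$y'=y-w$. The pairs consisting of a module structure of dimension vector $y$
and a submodule of dimension vector $w$ form a variety of dimension
$4y_0y_1+\langle w,y'\rangle$. This variety dominates the space of module
structures, so $\langle w,y'\rangle\ge0$.

The triples $(N,N',\varphi)$ with $\varphi$ of rank $w$ form an irreducible
variety, namely a vector bundle over the variety of graded linear maps of rank
$w$. Every module of dimension vector $y'$ is the cokernel of such a $\varphi$.
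So $(\coker\varphi,N'')$ is a general pair. Since the compositions vanish,
\[
\hom(\coker\varphi,N'')=\hom(N',N'')=\langle y,z\rangle>0\ .
\]
Thus $\coker\varphi$ admits non-zero maps from and to regular modules. By (K1)
and (K2) we get $\langle y',y'\rangle<0$. Then (K3) gives
$\langle y',z\rangle=\langle y,z\rangle>0$, whence $\langle w,z\rangle=0$.

Put $s=y'_1/y'_0$. The inequalities $\langle y',y'\rangle<0$,
$\langle w,y'\rangle\ge0$ and $\langle y',z\rangle>0$ read
\[
s+s^{-1}<4\ ,\qquad w_1\ge(4-s^{-1})w_0\ ,\qquad z_0>(4-s)z_1\ .
\]
They imply $\langle w,z\rangle\ge w_0z_1(4-s-s^{-1})>0$, a contradiction.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
We have $A=I/(RI_{<0}+I_{\ge2})$, so ${_0\!\Hom_R}(I,M)=\Hom(A,M)$. Next, $E$
is the middle cohomology of the complex obtained by applying $\HH^4_\mm$ to
each term of $F$. For a free module $L$, the largest submodule of
$\HH^4_\mm(L)$ concentrated in the degrees $0,1$ is $\un L$. Moreover
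$\HH^4_\mm(F_3)_{\ge0}=\un F_3$. It follows that $B$ is the largest submodule
of $E$ concentrated in these degrees, so ${_0\!\Hom_R}(M,E)=\Hom(M,B)$.

By Theorem~\ref{local} we must decide whether $Y=Y(X_C)$ is smooth at $X_C$.
Let $\Rep\subseteq Y$ be the affine space of complexes $(N^0,\dots,N^4)$ with
zero differentials. At such a point the tangent space of $Y$ has dimension
\[
\dim\Rep+\sum_{i=0}^3\hom(N^i,N^{i+1})\ .
\]
Each summand is upper semicontinuous on $\Rep$. If $Y$ is smooth at $X_C$, each
of them must therefore take its general value there. So (a) and (b) each imply
that $C$ is obstructed.

Suppose that (a) and (b) fail. Since $P$ is projective and $J$ is injective,
$\hom(P,A)$ and $\hom(B,J)$ also have their general values. So $X_C$ lies in
the open set $U\subseteq\Rep$ where all four numbers are minimal. Over $U$, the
equations which say that the differentials are $R$-linear are linear of
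constant rank. They define a vector bundle $\mathbb V$ over $U$, which is
smooth and irreducible. The scheme $Y|_U$ is cut out in $\mathbb V$ by the
vanishing of the three compositions, and it has the same tangent space as
$\mathbb V$ at $X_C$. Hence $Y$ is smooth at $X_C$ if and only if
$Y|_U=\mathbb V$. This means that all compositions $N^i\to N^{i+1}\to N^{i+2}$
vanish for general modules. By (K2) and Lemma~\ref{compose}, this is the
negation of (c).
\end{proof}

For Buchsbaum curves it is quicker to return to the equations.

\begin{proof}[Proof (of Corollary~\ref{buchs})]
We twist by $c-1$, so that the four degrees become $0,1,4,5$. Let $L_\bullet$
be the minimal resolution of $M$, a sum of Koszul complexes. By Rao's theorem
\cite[Thm.~2.5]{R} we can write $F_3=L_4$ and $F_2=L_3\oplus G$, where
$F_3\to F_2$ is the map $L_4\to L_3$. For $j=0,1,4,5$ the number of generators
of $G$ of degree $j$ is $b_j$. By \eqref{injres} the complex
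\[
\ov G\xrightarrow{\ u\ }\ov F_1\xrightarrow{\ \varphi\ }M
\xrightarrow{\ \psi\ }\un G\xrightarrow{\ v\ }\un F_1\ ,
\]
where $\varphi=\psi=0$ and $u,v$ are induced by $F$, has cohomology
$P,A,M,B,J$. By Theorem~\ref{local} and Lemma~\ref{kron} we may deform this
complex instead of $C$, keeping all module structures fixed except the
structure $\mu$ of $M$.

For any $\mu$, a homomorphism $\varphi$ is freely determined by the images of
the generators, and dually for $\psi$. So we get the subscheme
\[
\varphi u=0\ ,\qquad\psi\varphi=0\ ,\qquad v\psi=0
\]
of an affine space with coordinates $(u,\varphi,\mu,\psi,v)$. At the base point
$\mu=0$, the image of $u$ lies in $\mm\ov F_1$, and $v$ kills the socle. Hence
the equations have no linear terms there, and $C$ is unobstructed if and only
if they vanish identically.

Since $M_0$ and $M_1$ are non-zero and $\mu$ is arbitrary, a composition
$\ov{R(-j)}\to\ov{R(-i)}\to M$ can be non-zero exactly when $0\le i\le j\le1$.
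For $M\to\un{R(-j)}\to\un{R(-i)}$ the condition is $4\le i\le j\le5$, and for
$\ov{R(-i)}\to M\to\un{R(-j)}$ it is $0\le i\le j-4\le1$. These are the nine
pairs of the statement.
\end{proof}

We close the section with two singularities of a kind which does not occur in
diameter one. By Theorem~\ref{local}, both appear at smooth connected curves.

\begin{example}\label{examples}
{\rm Let $M=k\oplus k(-1)$, with basis $e_0,e_1$, and let $P=J=0$. The module
structures on $M$ are given by $X_ie_0=x_ie_1$, $0\le i\le3$. In both cases
below $A$ and $B$ are rigid, and we keep them fixed.

(a) Let $A=0$ and $B=R/\mm^2$. Write $\psi(e_0)=z$ and
$\psi(e_1)=\sum y_jX_j$. The equations are
\[
x_iy_j=\delta_{ij}z\ ,\qquad0\le i,j\le3\ .
\]
Give $x_i,y_j$ weight $1$ and $z$ weight $2$. The part of weight $2$ of the
quotient ring has dimension $21$, with basis $z$ and the monomials $x_ix_j$,
$y_iy_j$. So $z\ne0$. For $j\ne i$ we have $x_iz=x_ix_jy_j=0$, and likewise
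$y_iz=0$ and $z^2=0$. As the scheme has dimension $4$ at the origin, the origin
is an embedded point. Serre's condition $S_1$ is invariant under equivalence,
so this proves Theorem~\ref{sharp}(a).

(b) Let $A=R/\mm^2$ and $B=(R/\mm^2)^\vee(-1)$. Each of $\varphi$ and $\psi$ is
given by one scalar, say $y$ and $z$, and the equations are $x_iyz=0$,
$0\le i\le3$. The curve is obstructed, although every first order deformation
extends to second order. So the cup product cannot decide obstructedness in
diameter two.}
\end{example}

\section{The Hilbert scheme at a general space curve}

In this section we prove Theorem~\ref{generic} and the rest of
Theorem~\ref{sharp}. An \emph{arc} in a scheme is a morphism from
$\Spec k[[t]]$. Arcs factor through the reduced scheme. For
Theorem~\ref{generic} it therefore suffices to show that the tangent space
$\Ext^1(\sI_C,\sI_C)$ is spanned by tangent vectors of arcs.

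Besides $F$ we use a resolution of type N \cite[Ch.~II]{MDP}. This amounts to a
free complex
\begin{equation}\label{typeN}
D=(D^{-1}\xrightarrow{\ u\ }D^0\xrightarrow{\ v\ }D^1)
\end{equation}
which represents $\sI_C$ and satisfies $\HH^0(D)=I$ and $\HH^1(D)=M$.

\begin{lemma}\label{arcs}
Let $D$ be any free complex of the shape \eqref{typeN}, and suppose that
$N=\coker v$ is killed by $\mm^2$. Then the tangent space of $\Com(D)$ at $D$
is spanned by tangent vectors of arcs.
\end{lemma}

\begin{proof}
Choose a complement $U_j$ of $(\mm N)_j$ in $N_j$ for each $j$. Since
$\mm^2N=0$, the module $N$ is the direct sum of the submodules
$U_j\oplus R_1U_j$. Hence $v$ is a direct sum of maps
$v_\alpha:D^0_\alpha\to D^1_\alpha$, each of which is either surjective or a
minimal presentation of one of these submodules. In the latter case $v_\alpha$
is injective in degrees $\le j+1$ and surjective in degrees $\ge j+2$. So every
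$v_\alpha$ has maximal rank in every degree.

A tangent vector is a pair $(u_1,v_1)$ with $vu_1+v_1u=0$. The projections
$e_\alpha$ onto the summands commute with $v$, so each
$(e_\alpha u_1,e_\alpha v_1)$ is a tangent vector. We may thus assume
$u_1=e_\alpha u_1$ and $v_1=e_\alpha v_1$.

By the maximal rank property, every homogeneous element of $\ker v_\alpha$
lifts to the kernel of $v_\alpha+tv_1e_\alpha$ over $k[[t]]$. Since $D^{-1}$ is
free, $e_\alpha u$ lifts to a map $u(t)$ into this kernel. Then
$\big((1-e_\alpha)u+u(t),\,v+tv_1e_\alpha\big)$ is an arc. Subtracting its
tangent vector, we may assume in addition that $v_1e_\alpha=0$. Now
$v_1u_1=0$, so $(u+tu_1,v+tv_1)$ is an arc.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{generic}(i))]
We use the exact sequence
\[
{_0\!\Ext^1_R}(I,I)\to\Ext^1(\sI_C,\sI_C)\to{_0\!\Hom_R}(I,M)
\]
of \cite[Sect.~2]{K1}, whose second map takes an extension to its connecting
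homomorphism. The classes in the first group come from tangent vectors of
$\Com(F)=\Com(F^*)$. The last map of $F^*$ has cokernel $M^\vee(4)$. By
Lemma~\ref{arcs}, the image of the first group is spanned by tangent vectors of
arcs.

Lemma~\ref{arcs} also applies to the resolution \eqref{typeN}. So it remains to
show that each $\varphi\in{_0\!\Hom_R}(I,M)$ comes from a tangent vector of
$\Com(D)$. The composition $\ker v\to I\xrightarrow{\varphi}M$ extends to
$D^0$, because ${_0\!\Ext^1_R}(\im v,M)={_0\!\Ext^2_R}(M,M)=0$. Lift an
extension to a map $v_1:D^0\to D^1$. Then $v_1u$ has image in $\im v$, so
$v_1u=-vu_1$ for some $u_1$. The connecting homomorphism of the deformation
$(u_1,v_1)$ is induced by $v_1$, and hence equals $\varphi$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{generic}(ii))]
Since $\mm M=0$, the complex \eqref{typeN} gives an $\Omega$-resolution
(cf.\ \cite{C2})
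\[
0\to\sP\xrightarrow{\ u\ }\sL\oplus\bigoplus_i\sN_i\to\sI_C\to0\ ,\qquad
\sN_i=\Omega(-i)^{r_i}\ ,\quad r_i=\dim M_i\ .
\]
Here $\sP$ and $\sL$ are sums of line bundles, and we may assume that the
matrix of $\sP\to\sL$ has entries in $\mm$. Let
$\theta\in\Ext^1(\sI_C,\sI_C)$.

{\it Step} 1. Write the pull-back of $\theta$ to the middle term as
$\eta_\sL+\sum\eta_i$, according to the summands. On a summand $\sO(-a)$ of
$\sP$, the class $u^*\eta_i$ is the image of a section of $\sN_i(a)$ under the
$R$-linear connecting map $\HH^0_*(\sN_i)\to M$ of $\eta_i$. The source is
generated in degree $i+2$ and $\mm M=0$, so this image vanishes unless $a=i+2$.
In the same way $u^*\eta_\sL=0$. The classes $u^*\eta_i$ thus live on different
summands of $\sP$ and have sum zero, so they all vanish. Hence each of
$\eta_\sL$ and the $\eta_i$ is a pull-back from $\Ext^1(\sI_C,\sI_C)$. We may
therefore assume that at most one of them is non-zero.

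{\it Step} 2. We produce an exact sequence
\[
0\to\sE\xrightarrow{\ \partial\ }\sG=\sG'\oplus\sL'\to\sF\to0\ ,
\]
with $\sF$ a twist of $\sI_C$, such that $\theta$ pulls back to zero on $\sG'$
and $\Ext^1(\sL',\sG')\to\Ext^1(\sL',\sF)$ is surjective. If all $\eta_i$
vanish, we take the $\Omega$-resolution with $\sL'=\sL$. If $\eta_i\ne0$, we
twist so that $i=0$. Using $0\to\Omega^2\to\sO(-2)^6\to\Omega\to0$, we then
replace $\sN_0$ by $\sL'=\sO(-2)^{6r_0}$. The surjectivity holds because
$\sG'$ contains $\sN_2$. Since $\HH^1_*(\Omega^2)=0$, we get
$\sE=\sP\oplus(\Omega^2)^{r_0}$ in this second case.

Choose $\varphi\in\Ext^1(\sL',\sG')\subseteq\Ext^1(\sG,\sG)$ mapping to the
pull-back of $\theta$. Then $\sG\to\sF$ extends to a surjection between the
first order deformations given by $\varphi$ and $\theta$. Its kernel is a first
order deformation of $\sE$, with a class $\psi\in\Ext^1(\sE,\sE)$. This group
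is zero in the first case, and it equals $\Ext^1((\Omega^2)^{r_0},\sP)$ in the
second. The extensions with classes $t\psi$ and $t\varphi$ are bundles $\sE_t$
and $\sG_t$ on $\pp^3_{k[[t]]}$. We have shown that $\theta$ is given by the
cokernel of a lifting $\partial_1:\sE_t/t^2\to\sG_t/t^2$ of $\partial$.

{\it Step} 3. We claim that $t$ kills the torsion submodule of the
$k[[t]]$-module $\Ext^1(\sE_t,\sG_t)$. Suppose first that one of the two
families is constant. The long exact sequence of the other shows that our
module is an extension of a torsion-free module by the cokernel of $t$ times a
constant matrix. So the claim holds. This settles the first case.

In the second case, $\Ext^1(\Omega^2,\sO(-a))$ is $k$ for $a=4$ and zero
otherwise, and $\Ext^1(\sO(-2),\Omega(-j))$ is $k$ for $j=2$ and zero
otherwise. So $\psi$ and $\varphi$ are matrices of scalars, which we may put in
diagonal form. Then $\sE_t$ (resp.\ $\sG_t$) is the direct sum of a constant
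bundle and copies of $\sU_t$ (resp.\ $\sV_t$), where
\[
0\to\sO(-4)\to\sU_t\to\Omega^2\to0\ ,\qquad
0\to\Omega(-2)\to\sV_t\to\sO(-2)\to0
\]
are $t$ times the Koszul extensions. Only $\Ext^1(\sU_t,\sV_t)$ remains to be
considered. As $\Ext^1(\sU_t,\sO(-2))=0$, it is a quotient of
$\Ext^1(\sU_t,\Omega(-2))$. The latter is a torsion module, because the generic
fibre of $\sU_t$ is $\sO(-3)^4$ and $\HH^1(\Omega(1))=0$. By the case of a
constant family it is killed by $t$. This proves the claim.

{\it Step} 4. The obstruction $o\in\Ext^1(\sE_t,\sG_t)$ to lifting
$\partial_1$ to $k[[t]]$ satisfies $t^2o=0$, and the obstruction to lifting
$\partial$ is $to$. By Step 3, $\partial$ lifts to a map
$\partial_t:\sE_t\to\sG_t$. Modulo $t^2$ we have
$\partial_t=\partial_1+t\partial'$ for some $\partial'\in\Hom(\sE,\sG)$. The
cokernels of $\partial_t$, and of $\partial+t\partial'$ between the constant
families, define two arcs in $\HH(d,g)$. The difference of their tangent
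vectors is $\theta$.
\end{proof}

We turn to the non-reduced components. Both are detected by the following
observation.

\begin{lemma}\label{double}
Let $S$ be a smooth locally closed subscheme of a scheme $X$ of finite type,
and let $x\in S$. Suppose that the normal space $T_yX/T_yS$ is non-zero for all
$y\in S$ and one-dimensional for $y=x$. If some tangent vector of $X$ at $x$
does not extend to $k[t]/(t^3)$, then near $x$ the scheme $X$ is the divisor
$2S$ in a smooth variety.
\end{lemma}

\begin{proof}
Embed a neighbourhood of $x$ in a smooth variety $U$ of dimension $\dim T_xX$.
After shrinking, $S$ is a smooth divisor $f=0$ in $U$. At all points of $S$ we
have $T_yX=T_yU$, so the ideal of $X$ is contained in $(f^2)$. By the last
assumption it is not contained in the cube of the maximal ideal of $x$. Hence
it equals $(f^2)$ near $x$.
\end{proof}

In each of the next two proofs we construct a complex $W$ as in
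Lemma~\ref{realize}, and a subscheme $S$ of $\Com(W)$ which satisfies
Lemma~\ref{double} at $W$. The generators of $W$ lie in three consecutive
degrees, so $\Hom_R(W,W)_{-4}=0$. The two smooth morphisms of
Lemma~\ref{realize} then show that $\HH(d,g)$ is non-reduced at every point of
a neighbourhood of a smooth connected curve. The Rao modules of the curves in
this neighbourhood are given by \eqref{rao}, applied to the points of $S$.

\begin{proof}[Proof (of Theorem~\ref{sharp}(b))]
Let $N=(R/\mm^3)^\vee(-2)$, which has dimensions $10,4,1$ in the degrees
$0,1,2$. If $L$ vanishes in negative degrees, the homomorphisms $L\to N$
correspond bijectively to the linear forms on $L_2$. Dualizing the resolution
of $R/\mm^3$ gives a minimal presentation $\sigma:R(-1)^{36}\to R^{10}$ of $N$.
We shall construct a complex
\[
D:\quad R(-1)^2\oplus R(-2)^{47}\xrightarrow{\ u\ }R(-1)^{36}\oplus R
\xrightarrow{\ v=(\sigma,0)\ }R^{10}
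\]
of the shape \eqref{typeN}. Then $W$ will be its dual, placed in the positions
$-2,-1,0$, so that $\Com(W)=\Com(D)$. Note that $(\ker v)_1=0\oplus R_1$ and
\[
\dim(\ker v)_2=154-99=55=\dim D^{-1}_2\ .
\]

Choose $0\ne q\in N_0=(R^{10})_0$ which is killed by $X_0$ and $X_1$ in $N$.
Then $X_iq=\sigma(w_i)$ for $i=0,1$, where $w_0,w_1$ are linearly independent
of degree one. The element $z=(X_1w_0-X_0w_1,0)$ of $(\ker v)_2$ is non-zero.
Choose $\lambda:D^0\to N$ with $\lambda(0,1)=q$ and $\lambda(z)\ne0$. On the
basis $e_0,e_1$ of $R(-1)^2$ put $u(e_i)=(0,X_i)$. In degree two these elements
generate a $7$-dimensional subspace of the $54$-dimensional space
$(\ker v\cap\ker\lambda)_2$. Let $u$ send the other $47$ generators to a basis
of a complement. Then $vu=0$ and $\lambda u=0$.

Let $S\subseteq\Com(D)$ be the preimage of the orbit of $v$ under
$\Aut(D^0)\times\Aut(D^1)$. It is a vector bundle over the orbit, hence smooth.
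By homogeneity it suffices to compute the normal space at the points $(u',v)$.
A map $v_1:D^0\to D^1$ induces a map $D^0\to N$, i.e.\ a linear form on
$D^0_2$. Now $v_1$ is part of a tangent vector $(u_1,v_1)$ if and only if this
form vanishes on $u'(D^{-1}_2)$. It is tangent to the orbit, i.e.\ of the form
$\alpha v+v\beta$, if and only if the form vanishes on $(\ker v)_2$. So the
normal space is dual to
\[
(\ker v)_2\,/\,u'(D^{-1}_2)\ .
\]
The map $u'$ sends $R(-1)^2$ into the summand $R$, so by the Koszul relation it
is never injective in degree two. Hence the normal space is never zero. For
$u'=u$ it is one-dimensional.

Let $v_1$ be a lifting of $\lambda$. Since $v_1u(e_i)=X_iq$, there is a tangent
vector $(u_1,v_1)$ at $(u,v)$ with $u_1(e_i)=(-w_i,0)$. An extension to second
order would satisfy $vu_2+v_1u_1+v_2u=0$. Evaluate this at $X_1e_0-X_0e_1$,
which $u$ kills and $u_1$ sends to $-z$, and project to $N$. We get
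$\lambda(z)=0$, a contradiction. So Lemma~\ref{double} applies.

Along $S$ the cokernel of the last map is $N$. Hence the Rao modules are twists
of $R/\mm^3$. All terms but the first in the minimal resolution of $R/\mm^3$
are generated in degrees $\ge3$, so ${_0\!\Ext^i_R}(M,M)=0$ for $i>0$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{sharp}(c))]
Consider the complexes, in the positions $-2,\dots,1$,
\[
R(-4)\xrightarrow{\left(\begin{smallmatrix}l\\ q\\ \psi\end{smallmatrix}\right)}
R(-3)^3\oplus R(-2)\oplus R(-4)^6
\xrightarrow{\left(\begin{smallmatrix}\alpha&0&\beta\\
\gamma&\delta&f\end{smallmatrix}\right)}
R(-3)^4\oplus R(-2)\xrightarrow{(l'\ \varphi)}R(-2)\ .
\]
The blocks $\alpha,\delta,\varphi,\psi$ are constant, $l,l',\beta,\gamma$ are
linear, and $q,f$ are quadratic. The equations are
\begin{equation}\label{five}
\alpha l+\beta\psi=0,\quad l'\alpha+\varphi\gamma=0,\quad
\gamma l+\delta q+f\psi=0,\quad l'\beta+\varphi f=0,\quad\varphi\delta=0.
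\end{equation}
Let $S$ be the subscheme where $\varphi=0$, $\psi=0$, and both $(l,q)$ and $l'$
are regular sequences. On $S$ the equations are equivalent to $\alpha=0$,
$\delta=0$, $\gamma l=0$ and $l'\beta=0$. So $S$ is a vector bundle over the
space of the $(l,q,l')$, and it is smooth.

At a given point of $S$, choose coordinates and bases such that
$l=(X_1,X_2,X_3)^{T}$ and $l'=\mathbf X=(X_0,\dots,X_3)$. The columns of
$\beta$ are then $B_j\mathbf X^T$ for skew-symmetric $4\times4$ matrices
$B_1,\dots,B_6$. Moreover $(0,\gamma)=\mathbf X\Gamma$ for a skew-symmetric
matrix $\Gamma$ whose first row and column vanish. Denote the components of a
tangent vector by dots. The first two equations of \eqref{five} linearize to
\[
(0\,|\,\dot\alpha)=-\sum\dot\psi_jB_j\qquad\text{and}\qquad
(0\,|\,\dot\alpha)=-\dot\varphi\,\Gamma\ .
\]
The linearizations of the next two can always be solved for
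$\dot\gamma,\dot\delta,\dot\beta$, because the ideals $(l,q)$ and $(l')$
contain all quadrics. The last equation has no linear term. So the normal space
is the space of solutions $(\dot\varphi,\dot\psi)$ of
\[
\sum\dot\psi_jB_j=\dot\varphi\,\Gamma\ .
\]
These are six equations in seven unknowns, so it is never zero.

Let $W$ be a point of $S$ at which $B_1,\dots,B_6$ is a basis of the
skew-symmetric matrices, $B_1=\Gamma$, and $q=f_1=X_0^2$. The normal space is
then spanned by $\dot\varphi=1$, $\dot\psi=(1,0,\dots,0)$. Take a tangent
vector with these components, and reduce the linearized third equation modulo
the ideal $(X_1,X_2,X_3)$, which contains the entries of $\gamma$. We find
$\dot\delta=-1$. Any extension to $k[t]/(t^3)$ would have
$\varphi\delta=-t^2$, contrary to \eqref{five}. So Lemma~\ref{double} applies.

Along $S$, the sequence \eqref{rao} makes the twisted Rao module an extension
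of $(R/(l,q))^\vee$ by $k(-2)$. It is one-dimensional in the degrees $-1,0,2$
and zero otherwise, hence killed by $\mm^2$.
\end{proof}

\end{document}
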